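\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\renewcommand{\proofname}{\textup{\textsc{Proof}}}

\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\K{\mathbb{K}}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\E{\mathcal{E}}\def\p{\partial}\def\la{\lambda}\def\vp{\varphi}
\def\tU{\widetilde U}\def\tM{\widetilde M}\def\tH{\widetilde H}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\rank}{rank}

\title{Integrable systems and Poisson pencils with few Casimirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A bi-Hamiltonian system is a vector field that is Hamiltonian for two compatible Poisson structures $P$ and $Q$. It has been known since the work of Magri \cite{M} that such a pair produces first integrals in involution. These are the eigenvalues of the recursion operator when $P$ is symplectic, and the Casimirs of $Q-\la P$ when the pencil is of Kronecker type, as in the theory of Gelfand and Zakharevich \cite{GZ1,GZ2}. The converse problem asks whether every integrable system arises in this way. It is posed in a neighbourhood of a Liouville torus, where the system is given by a function $H$ of $n$ action variables.

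Brouzet \cite{Br}, Brouzet--Molino--Turiel \cite{BMT} and Fernandes \cite{F} found an obstruction for pairs of symplectic forms whose recursion operator has $n$ distinct eigenvalues. Under the same hypothesis Boualem and Brouzet \cite{BB} proved that the admissible Hamiltonians form a meagre set, and they explicitly left degenerate Poisson structures aside. In many examples, however, the pencil appears only after the system is included in a family with $r$ parameters, which become the Casimirs of $P$. St\"ackel systems were lifted to Gelfand--Zakharevich systems in this way in \cite{IMM,Bl}; see also \cite{Pe} for a related inverse problem. With $r=n$ such a lift exists for trivial reasons, while the papers above give no obstruction for any $r\ge1$. So the problem is to find how many Casimirs an integrable system needs.

We solve this problem for generic systems with $n\ge2$ degrees of freedom: the answer is $n-1$. Every smooth integrable system extends, near any Liouville torus, to a bi-Hamiltonian system with a Kronecker pencil of corank $n-1$ (Theorem \ref{thReal}). On the other hand, unless $H$ satisfies a certain algebraic PDE depending only on $n$, every bi-Hamiltonian extension with $r\le n-2$ Casimirs is trivial and produces at most $r$ independent integrals (Theorem \ref{thObs}). No assumption on the eigenvalues or Jordan blocks of the pencil is made. In particular, the case $r=0$ removes the spectral hypothesis from \cite{BB}. We also show that every number between $1$ and $n-1$ is the least corank of a Kronecker extension of some system (Theorem \ref{thAll}).

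The method is to descend from the pencil to the space of actions of the original system. There the pencil induces an operator $N$, defined only along a foliation $D$ of codimension at most $r$. This is a partial Nijenhuis operator in the sense of \cite{KP,P}. The Hamiltonian, together with all the functions that define $D$ and $N$, then satisfies one and the same system
 \begin{equation}\label{main}
d^2u(\xi,N\eta)=d^2u(\eta,N\xi),\qquad \xi,\eta\in D,
 \end{equation}
and so these data cannot involve an arbitrary function of $n$ variables unless $N$ is scalar.

The same reduction applies to concrete systems. In the last section we prove that for the $SL_2$ Hitchin system of a curve of genus at least $4$ the least number of Casimirs equals the gonality of the curve (Theorem \ref{thHit}). All our results concern a neighbourhood of one compact regular fibre, and we make no claim about global or algebraic extensions.

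\section{Extensions and partial Nijenhuis operators}

We work in the smooth ($\K=\R$) or the holomorphic ($\K=\C$) category, and always $n\ge2$. By the Liouville--Arnold theorem with parameters, an $r$-parameter family of integrable systems has the following form near a compact regular fibre:
 \begin{equation}\label{model}
\tM=(\tU\times\K^n)/\Lambda,\qquad P=\sum_j\p_{x_j}\wedge\p_{\vp_j}.
 \end{equation}
Here $\tU=U\times B$ is a product of balls with coordinates $x\in\K^n$, $c\in\K^r$, and $\vp$ is the coordinate in the last factor. The lattice $\Lambda$ over $(x,c)$ consists of the gradients $\p_xI_\gamma$ of the action functions $I_\gamma(x,c)$. They depend additively on $\gamma\in\Gamma$, where $\Gamma\simeq\Z^n$ for $\K=\R$ and $\Gamma\simeq\Z^{2n}$ for $\K=\C$. The original system is the leaf $M=\{c=0\}$, fibred over $U=U\times\{0\}$. We shrink the balls when necessary.

We write $X_f=P\,df$, so that $X_f=\sum f_{x_j}\p_{\vp_j}$ for a function $f$ on $\tU$. The Hessian in the given coordinates is denoted by $d^2f$.

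\begin{defi}\label{defExt}
An {\em extension of corank $r$} of the fibration $M\to U$ is a family \eqref{model} with a Poisson structure $Q$, compatible with $P$, such that
 \begin{equation}\label{Y}
Q\,df=\sum_j(Y_jf)\,\p_{\vp_j}
 \end{equation}
for all functions $f$ on $\tU$, where $Y_1,\dots,Y_n$ are vector fields on $\tU$. A pencil on $\tM$ is called {\em Kronecker} if $\rank(Q-\la P)=2n$ along $M$ for all $\la\in\C$.
\end{defi}

For $\K=\C$ condition \eqref{Y} only says that the first integrals are in involution with respect to $Q$, because holomorphic functions are constant on the fibres. For $\K=\R$ it follows from the dynamics, as we now explain.

\begin{defi}\label{defBH}
Let $\K=\R$ and let $H$ be a function on $U$. A {\em bi-Hamiltonian extension of $H$} of corank $r$ is a family \eqref{model} with a function $\tH$ on $\tU$ and a Poisson structure $Q$, compatible with $P$, such that
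 $$
\tH|_U=H,\qquad L_{X_{\tH}}Q=0,\qquad \{c_a,c_b\}_Q=0.
 $$
\end{defi}

The last condition is empty for $r\le1$. It also holds whenever $P$ has maximal rank in the pencil, since otherwise $\rank(P+tQ)>2n$ for small $t\ne0$. We call $H$ {\em nondegenerate} if $\det d^2H\neq0$ in action coordinates. The next lemma is the averaging argument of \cite{BMT,F} with parameters.

\begin{lemm}\label{lemAv}
A bi-Hamiltonian extension of a nondegenerate Hamiltonian satisfies \eqref{Y}.
\end{lemm}

\begin{proof}
Take the actions as $x$, so that $\Lambda=2\pi\Z^n$ and $X=X_{\tH}=\sum\nu_j\p_{\vp_j}$. By nondegeneracy $(\nu,c)$ are local coordinates on $\tU$. Hence the nonresonant tori are dense, and every first integral of $X$ is a function on $\tU$.

The field $X$ is a derivation of $\{\,,\}_Q$. Therefore the bracket of two functions on $\tU$ is again a function on $\tU$, and for such a function $f$
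 $$
X\{f,\vp_j\}_Q=\{f,\nu_j\}_Q .
 $$
On each torus the left side has zero mean and the right side is constant, so both vanish. The vanishing of the right side and of $\{c_a,c_b\}_Q$ shows that all functions on $\tU$ commute. The vanishing of the left side shows that $\{f,\vp_j\}_Q$ is a function on $\tU$.
\end{proof}

\begin{exa}\label{exTriv}
For arbitrary functions $F_1,\dots,F_r$ on $U$ put $Q=\sum_a\p_{c_a}\wedge X_{F_a}$ on $M\times B$. All the vector fields involved commute and preserve $P$, so this is a bi-Hamiltonian extension of any $H$. The Casimirs of the pencil are $F_a+\la c_a$, so it returns only the $r$ integrals that were put into it. It is Kronecker if $r=n$ and the $F_a$ are independent.
\end{exa}

Fix an extension. A function $f$ on $\tU$ will be called a {\em conservation law} if $L_{X_f}Q=0$.

\begin{lemm}\label{lemCL}
 \begin{enumerate}
\item A function $f$ is a conservation law if and only if $\p_{x_i}Y_jf=\p_{x_j}Y_if$ for all $i,j$, that is, $Y_jf=\p_{x_j}f'$ for some function $f'$ on $\tU$.
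\item In this case $f'$ is also a conservation law.
\item The Casimirs $c_a$ and the actions $I_\gamma$ are conservation laws.
 \end{enumerate}
\end{lemm}

\begin{proof}
Compatibility gives $L_{Pdf}Q=-L_{Qdf}P$. Hence by \eqref{Y}
 \begin{equation}\label{Lie}
L_{X_f}Q=-\sum_{i,j}(\p_{x_i}Y_jf)\,\p_{\vp_i}\wedge\p_{\vp_j},
 \end{equation}
which proves the first claim. The second follows because $X_{f'}=Q\,df$ preserves $Q$.

For the third, note first that $X_{c_a}=0$. Next, the bivector $R$ on the right of \eqref{Lie} is invariant under $X_f$. So the time $t$ flow of $X_f$ pulls $Q$ back to $Q+tR$. For $f=I_\gamma$ the time one flow is the identity, whence $R=0$.
\end{proof}

For $\xi\in T_xU$ put $Y_\xi=\sum\xi_jY_j\in T_{(x,0)}\tU$, and define
 $$
D_x=\{\xi\in T_xU: Y_\xi\in T_xU\},\qquad N:D_x\to T_xU,\quad N\xi=Y_\xi .
 $$
Let $F_a=c_a'$. Then $Y_\xi c_a=dF_a(\xi)$, so $D=\bigcap_a\ker dF_a|_U$. Let $U^\circ\subset U$ be the open dense set where the rank $s$ of the differentials $dF_a|_U$ is locally constant. On this set $D$ is an integrable distribution of rank $n-s\ge n-r$.

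\begin{prop}\label{propPNO}
Let $\xi,\eta$ be local sections of $D$ over $U^\circ$. There is a vector field $\zeta$ on their domain such that the restriction $u$ of any conservation law to $U$ satisfies
 \begin{equation}\label{gen}
d^2u(\xi,N\eta)-d^2u(\eta,N\xi)+du(\zeta)=0 .
 \end{equation}
If the coordinates $x_j$ are actions, then $\zeta=0$ and $N=dJ|_D$, where $J=(x_1',\dots,x_n')$. In this case the functions $F_a$ and $J_j$ are solutions of \eqref{main}.
\end{prop}

\begin{proof}
For a conservation law $f$ we have $(N\xi)f=\xi f'$ on $U$. Since $[\xi,\eta]\in D$, it follows that
 $$
\xi(N\eta)f-\eta(N\xi)f-(N[\xi,\eta])f=0 .
 $$
All the vector fields here are tangent to $U$, and expanding the derivatives gives \eqref{gen}. If the $x_j$ are actions, they are conservation laws. Then $u=x_j$ gives $\zeta_j=0$, and $(N\xi)_j=Y_\xi x_j=dJ_j(\xi)$. Finally, $F_a$ and $J_j$ are conservation laws by Lemma \ref{lemCL}.
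\end{proof}

\begin{rema}
Put $[\xi,\eta]_N=[N\xi,\eta]+[\xi,N\eta]-N[\xi,\eta]$. Equation \eqref{main} for the $F_a$ says that $[\xi,\eta]_N\in D$. For the $J_j$ it then says that $[N\xi,N\eta]=N[\xi,\eta]_N$. These are the two axioms of a partial Nijenhuis operator. The device of writing such conditions as a second order PDE for first integrals of the foliation is taken from Kruglikov and Panasyuk \cite{KP}, where it leads to the dispersionless Hirota equation.
\end{rema}

The operator $N$ determines the spectrum of the pencil along $M$. In the next lemma all spaces are complexified.

\begin{lemm}\label{lemSp}
Consider a point of $M$ over $x\in U$ and a number $\la\in\C$. If $N-\la$ is not injective on $D_x$, then $\rank(Q-\la P)<2n$. If it is injective, then $\rank(Q-\la P)=2n$, and the kernel consists of the covectors on $\tU$ that annihilate all the vectors $Y_\xi-\la\xi$. In particular, the extension is Kronecker if and only if $N$ has no eigenvectors.
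\end{lemm}

\begin{proof}
The map $\xi\mapsto Y_\xi-\la\xi$ from $T_xU$ to $T_{(x,0)}\tU$ has kernel $\ker(N-\la)$. So the annihilator of its image has dimension $r+\dim\ker(N-\la)$, and by \eqref{Y} it lies in the kernel of $Q-\la P$.

Conversely, let $\beta+\sum\xi_jd\vp_j$ be in the kernel of $Q-\la P$, where $\beta$ is a covector on $\tU$. Pairing it with $df$ gives $(Y_\xi-\la\xi)f=0$ for all $f$. In the injective case this forces $\xi=0$.
\end{proof}

\section{The obstruction}\label{secObs}

In this section $\K=\R$ and the $x_j$ are actions.

\begin{defi}
An extension of corank $r\le n-2$ is {\em trivial} if $N\xi=\mu\xi$ for all $\xi\in D$ over $U^\circ$, where $\mu$ is a function.
\end{defi}

A trivial extension produces no more integrals than Example \ref{exTriv}. Indeed, by Lemma \ref{lemSp} the pencil is not Kronecker, and $\mu$ is its only eigenvalue. By the same lemma the Casimirs of $Q-\la P$, $\la\ne\mu$, restrict on $M$ to functions of $x$ that are constant along $D$. The function $\mu$ is constant along $D$ as well: the relations $dJ_j=\mu\,dx_j$ on the leaves give $d\mu\wedge dx_j|_D=0$ for all $j$, and $\rank D\ge2$. Thus all these integrals are locally functions of $F_1,\dots,F_r$. For $r=0$ the recursion operator has a single constant eigenvalue.

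As in \cite{BB}, the obstruction will come from counting jets. We identify the symmetric algebra $S(\C^n)$ with the algebra of differential operators with constant coefficients. By a $k$-jet we mean the collection of partial derivatives of order $\le k$ at a point.

\begin{lemm}\label{lemJet}
Let $\sigma_1(p),\dots,\sigma_l(p)\in S^2(\C^n)$ be polynomial in $p\in\C^{mn}$, and let $W\subset\C^{mn}$ be a constructible set. Suppose that for $p\in W$ the quotient $S(\C^n)/(\sigma_1(p),\dots,\sigma_l(p))$ has dimension at most $h(j)$ in each degree $j$. Consider the solutions $u=(u_1,\dots,u_m)$ of the system
 $$
\sigma_i(\p u)\,u_b=0,\qquad 1\le i\le l,\quad 1\le b\le m .
 $$
Their $k$-jets at the points where $\p u\in W$ lie in a constructible set $E_k$ of dimension at most $m\sum_{j\le k}h(j)$. It is defined over $\Q$ if the $\sigma_i$ and $W$ are.
\end{lemm}

\begin{proof}
Define $E_k$ by the condition $\p u\in W$ and by the total derivatives of order $\le k-2$ of the equations. The bound is clear for $k=1$. For $k\ge2$, a total derivative of order $k-2$ is affine in the $k$-th derivatives of $u$. Its linear part is $\sigma_i(\p u)\,\p^\alpha u_b$ with $|\alpha|=k-2$. So a nonempty fibre of $E_k\to E_{k-1}$ is an affine space, modelled on $m$ copies of the annihilator of the degree $k$ part of the ideal. Its dimension is at most $m\,h(k)$, and the claim follows by induction.
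\end{proof}

\begin{theo}\label{thObs}
For every $n\ge2$ there is a nonzero polynomial $\Delta_n(H)$, with integer coefficients, in the partial derivatives of $H$ of order at most $4n^2$, which has the following property. If $\Delta_n(H)$ has no zeros on $U$, then $H$ is nondegenerate and every bi-Hamiltonian extension of $H$ of corank $r\le n-2$ is trivial.
\end{theo}

\begin{proof}
Consider a bi-Hamiltonian extension of a nondegenerate $H$ near a point of $U^\circ$. Renumber the $F_a$ so that $D$ is defined by $F_1,\dots,F_s$, and choose a nonzero $s\times s$ minor $\delta$ of their Jacobi matrix ($\delta=1$ if $s=0$). By Cramer's rule $D$ has a frame $\xi_1,\dots,\xi_{n-s}$ whose components are integer polynomials in $\p F$. These polynomials depend only on $s$ and on the position of the minor. Put
 $$
\sigma_{ij}=\xi_i\cdot dJ(\xi_j)-\xi_j\cdot dJ(\xi_i)\in S^2(\R^n).
 $$
The function $\tH$ is a conservation law by definition. So by Lemma \ref{lemAv} and Proposition \ref{propPNO} the map
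 $$
u=(F_1,\dots,F_s,J_1,\dots,J_n,H)
 $$
solves the system
 \begin{equation}\label{sys}
\sigma_{ij}(\p u)\,u=0,\qquad 1\le i<j\le n-s .
 \end{equation}
For given $n$ there are only finitely many such systems.

Now let $r\le n-2$, so that $\rank D\ge2$ and $u$ has $m\le2n-1$ components. Suppose that all the $\sigma_{ij}$ vanish at a point. Then $\xi\cdot N\eta=\eta\cdot N\xi$ there for all $\xi,\eta\in D$. For independent $\xi,\eta$, unique factorization gives $N\xi=\mu\xi$ and $N\eta=\mu\eta$ with the same $\mu$, so $N$ is scalar at this point. Consequently a nontrivial extension has $\sigma_{ij}\ne0$ at some point of $U^\circ$, for some $i,j$.

Apply Lemma \ref{lemJet} to this single operator, with $W=\{\sigma_{ij}\neq0\}$. It gives
 $$
\dim E_k\le m\left[\binom{n+k}{n}-\binom{n+k-2}{n}\right]
=\frac{mn(n+2k-1)}{(n+k)(n+k-1)}\binom{n+k}{n}
\le\frac{2n(2n-1)}{n+k}\binom{n+k}{n}.
 $$
For $k=4n^2$ this is less than the dimension $\binom{n+k}{n}$ of the space of $k$-jets of one function. Hence the projection of $E_k$ to the jets of the last component $H$ is not Zariski dense. Being defined over $\Q$, it is annihilated by a nonzero integer polynomial. Let $\Delta_n$ be the product of $\det d^2H$ and of these polynomials, taken over all $s\le n-2$, all minors and all pairs $i<j$.
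\end{proof}

\section{Realization with $n-1$ Casimirs}

The extensions in the rest of the paper are quotients of the flat Kronecker pencils of \cite{GZ1,GZ2}. Let $T,V$ be vector spaces of dimensions $n$ and $n+r$. Let $\iota,\rho:T\to V$ be linear maps such that $\iota$ and all the maps $\rho-\la\iota$, $\la\in\C$, are injective. We identify $T$ with $\iota(T)$, choose linear coordinates $(x,c)$ on $V$ with $T=\{c=0\}$, and regard the base $U$ as a ball in $T$. The coordinates $x$ need not be actions.

\begin{lemm}\label{lemFlat}
Suppose that near a point of $U$ the actions $I_\gamma$ extend to $V$ as solutions of
 \begin{equation}\label{wave}
d^2f(\iota\xi,\rho\eta)=d^2f(\iota\eta,\rho\xi),\qquad\xi,\eta\in T.
 \end{equation}
Then near this point $M\to U$ has a Kronecker extension of corank $r$ whose conservation laws are the solutions of \eqref{wave}. For each of them $X_f$ is Hamiltonian with respect to $Q$.
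\end{lemm}

\begin{proof}
Put $Y_\xi=\rho\xi$ and $Q=\sum Y_j\wedge\p_{\vp_j}$ on $V\times\K^n$. The bivectors $P,Q$ are constant, hence Poisson and compatible. By \eqref{Lie} the field $X_f$ preserves $Q$ exactly when \eqref{wave} holds.

Extend $I_\gamma$ for $\gamma$ in a basis of $\Gamma$, and then by additivity. For small $c$ the gradients $\p_xI_\gamma$ still form a lattice. It acts by the time one flows of the fields $X_{I_\gamma}$, so $P$ and $Q$ descend to the quotient \eqref{model}. The extension is Kronecker by Lemma \ref{lemSp}.

Finally, the $Y_j$ are independent and commute, and \eqref{wave} is the compatibility condition of the system $Y_jG=\p_{x_j}f$. Its solution satisfies $Q\,dG=X_f$.
\end{proof}

\begin{exa}\label{exChain}
Let $1\le r\le n-1$ and $l=n-r+1$. Define $\rho$ by
 $$
Y_1=\p_{c_1},\qquad Y_j=\p_{x_{j-1}}\ \ (2\le j\le l),\qquad Y_{l+a-1}=\p_{c_a}\ \ (2\le a\le r).
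 $$
The maps $\rho-\la\iota$ are injective, and $Q-\la P$ has the Casimirs
 $$
z_1=x_l+\la x_{l-1}+\dots+\la^{l-1}x_1+\la^lc_1,\qquad z_a=x_{l+a-1}+\la c_a\ \ (2\le a\le r).
 $$
For fixed $\la\in\K$ any function $f$ of $z_1,\dots,z_r$ satisfies $Y_jf=\la\,\p_{x_j}f$, and so solves \eqref{wave}.
\end{exa}

\begin{theo}\label{thReal}
Near any Liouville torus, every smooth integrable Hamiltonian with $n\ge2$ degrees of freedom has a Kronecker bi-Hamiltonian extension of corank $n-1$, whose vector field is Hamiltonian for both brackets. For any coordinates $x_1,\dots,x_n$ on the base, the pencil can be chosen to have the Casimirs
 $$
x_2+\la x_1+\la^2c_1,\qquad x_{a+1}+\la c_a\quad(2\le a\le n-1).
 $$
\end{theo}

\begin{proof}
We may assume that the torus lies over $x=0$. Take Example \ref{exChain} with $r=n-1$. By Lemma \ref{lemFlat} it suffices to show that every smooth function $f(x)$ extends near $0$ to a solution of \eqref{wave}, since this can then be applied to the actions and to $H$.

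By \cite[Ch.~VI, \S3.2]{S} there is a continuous, rapidly decreasing real function $\psi$ on $[1,\infty)$ with $\int\psi\,dt=1$ and $\int t^j\psi\,dt=0$ for all integers $j\ge1$. Let $f_0$ be smooth, equal to $f$ near $0$, and compactly supported in $\{|x_2|<1/2\}$. Put
 $$
f_1(x)=f_0(x)-\int_1^\infty\psi(t)f_0(x_1,x_2-t,x_3,\dots,x_n)\,dt .
 $$
Then $f_1=f$ near $0$. Its Fourier transform is
 $$
\hat f_1(\omega)=\hat f_0(\omega)\Bigl(1-\int_1^\infty\psi(t)e^{-it\omega_2}dt\Bigr).
 $$
The first factor decreases rapidly. The second is bounded and is $O(|\omega_2|^j)$ for every $j$. So $\hat f_1$ remains integrable after multiplication by any polynomial in $\omega$ and $1/\omega_2$. Now set
 $$
\tilde f(x,c)=\frac1{(2\pi)^n}\int\hat f_1(\omega)\,e^{i\Phi}\,d\omega,\qquad
\Phi=\omega\cdot x+\frac{\omega_1}{\omega_2}\Bigl(\omega_1c_1+\sum_{a=2}^{n-1}\omega_{a+1}c_a\Bigr).
 $$
This integral can be differentiated under the sign any number of times. It is real because $\Phi$ is odd in $\omega$, and it equals $f_1$ at $c=0$. Finally, $\Phi=\sum_{a=1}^{n-1}\omega_{a+1}z_a$ with $\la=\omega_1/\omega_2$. Hence $e^{i\Phi}$ solves \eqref{wave}, and so does $\tilde f$.
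\end{proof}

Denote by $\kappa(H,x)$ the least corank of a Kronecker bi-Hamiltonian extension of $H$ near the torus over $x$.

\begin{coro}\label{corGen}
We always have $\kappa(H,x)\le n-1$. If $\Delta_n(H)\ne0$ on a dense subset of $U$, then $\kappa(H,x)=n-1$ for all $x\in U$. This holds for a residual set of $H\in C^\infty(U)$, and for every polynomial of degree $4n^2$ in the actions with algebraically independent coefficients.
\end{coro}

\begin{proof}
A Kronecker extension of smaller corank could be restricted to a ball on which $\Delta_n(H)$ has no zeros. There it would be trivial by Theorem \ref{thObs}, hence not Kronecker.

The condition $\Delta_n(H)\ne0$ at a given point is open and dense in $C^\infty(U)$, and we impose it on a countable dense set. For the polynomials in question $\Delta_n(H)$ is a polynomial in $x$ with nonzero constant term.
\end{proof}

\begin{rema}
If $dH\ne0$, one can take $x_1=H$ and $\tH=x_1$ in Theorem \ref{thReal}. Then $X_{\tH}=Q\,dc_1$ is the first field of a Lenard chain. For $n=2$ the theorem shows that the obstruction of \cite{Br,F} always disappears after one Casimir is added. By Corollary \ref{corGen} this fails for every $n\ge3$.
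\end{rema}

\section{Intermediate coranks}

A finer count of jets separates the coranks from one another.

\begin{theo}\label{thAll}
For every $r$ with $1\le r\le n-1$ there is a polynomial $H$ in the actions, nondegenerate at $0$, such that $\kappa(H,0)=r$.
\end{theo}

\begin{proof}
First we bound the set of $k$-jets at $0$ of nondegenerate Hamiltonians with $\kappa\le r-1$. Near a point of $U^\circ$ such an $H$ is a component of a solution of one of the systems \eqref{sys}, with $s\le r-1$. By Lemma \ref{lemSp}, $\p u$ lies in the constructible set $W$ where $\delta\ne0$ and $N=dJ|_D$ has no complex eigenvectors. In particular $s\ge1$.

At a point of $W$ apply Kronecker's classification of matrix pencils \cite[Ch.~XII]{G}. It gives a basis $e_{a,i}$ of $\C^n$, $1\le a\le s$, $0\le i\le n_a$, such that the $e_{a,i}$ with $i<n_a$ span $D$ and $Ne_{a,i}=e_{a,i+1}$. The ideal of the system is then generated by the quadrics
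 $$
e_{a,i}\,e_{b,i'+1}-e_{a,i+1}\,e_{b,i'},\qquad i<n_a,\quad i'<n_b .
 $$
These relations move one unit of the second index from one factor of a monomial to another. So the class of a monomial depends only on the number of factors with each first index and on the sum of the second indices. Therefore we can take $h(j)=(j+1)^{s-1}(nj+1)$. By Lemma \ref{lemJet} the $k$-jets of $H$ at the points of $U^\circ$ lie in an algebraic set $S_k$ of dimension $O(k^r)$, which does not depend on $H$. By continuity so does the $k$-jet at $0$.

Next consider the pencil of corank $r$ from Example \ref{exChain}, with the $x_j$ as actions. The coefficients of the powers of $\la$ in $z_1^{p_1}\cdots z_r^{p_r}$ solve \eqref{wave}. Let $\mathcal P_k$ be the real span of their restrictions to $c=0$, for $p_1+\dots+p_r\le k$. By Lemma \ref{lemFlat} every $H\in\mathcal P_k$ has $\kappa(H,0)\le r$.

For each $(p_1,\dots,p_r)$ there are $(l-1)p_1+1\ge p_1+1$ nonzero restrictions, and no two restrictions have a monomial in common. Hence $\dim\mathcal P_k\ge\binom{k+r+1}{r+1}$, which exceeds $\dim S_k$ for large $k$. The space $\mathcal P_k$ also contains the nondegenerate form $\sum_{i+j=l+1}x_ix_j+\sum_{j>l}x_j^2$. So for large $k$ a general element of $\mathcal P_k$ is nondegenerate at $0$ and does not lie in $S_k$.
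\end{proof}

\section{Hitchin systems and gonality}

Now $\K=\C$. Let $C$ be a compact Riemann surface of genus $g$ with canonical bundle $K$. Put $T=H^0(C,K^2)$, so that $n=3g-3$. A differential $q\in T$ with simple zeros defines the spectral curve $\Sigma_q=\{y^2=q\}$. It is a double cover of $C$ branched over the set $Z$ of the $4g-4$ zeros of $q$.

Over a small ball $U$ of such differentials the $SL_2$ Hitchin system \cite{H1} has the form \eqref{model} with $r=0$, where $x$ are linear coordinates on $T$. Up to a common constant factor the actions are
 $$
I_\gamma(q)=\oint_\gamma\sqrt q ,
 $$
where $\gamma$ runs through a lattice $\Gamma$ of full rank in the anti-invariant part of $H_1(\Sigma_q,\Q)$; see \cite{BH,H2}. We use nothing else about this system.

The gonality $\gon(C)$ is the least degree of a line bundle on $C$ with two independent sections. We need two classical facts \cite[Ch.~V, \S1 and Ch.~III, \S1]{ACGH}. First, $\gon(C)\le(g+3)/2$. Second, the general position theorem for the bicanonical curve says that for $g\ge3$ and general $q$ any $3g-4$ points of $Z$ impose independent conditions on $T$. Equivalently:
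 \begin{equation}\label{gp}
\text{an element of $T$ vanishing at $3g-4$ points of $Z$ is a multiple of $q$.}
 \end{equation}

\begin{theo}\label{thHit}
Let $g\ge4$. Near the fibre over any differential $q_0$ with simple zeros, the least corank of a Kronecker extension of the $SL_2$ Hitchin system of $C$ equals $\gon(C)$.
\end{theo}

\begin{proof}
{\em Existence.} Let $A$ be a line bundle of degree $\gon(C)$ with independent sections $a_0,a_1$. The space $V=H^0(K^2\otimes A)$ has dimension $n+\gon(C)$. Put $\iota\xi=a_0\xi$ and $\rho\xi=a_1\xi$. Then $\iota$ and all the $\rho-\la\iota$ are injective.

Represent a basis of $\Gamma$ by cycles that avoid the points over the zeros of $q_0$ and of $a_0$. For $v\in V$ close to $a_0q_0$ define
 $$
I_\gamma(v)=\oint_\gamma\sqrt{v/a_0},
 $$
integrating along the projections of these cycles to $C$, with the branch chosen by continuity. This extends the actions, and
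 $$
d^2I_\gamma(v_1,v_2)=-\frac14\oint_\gamma\frac{v_1v_2}{a_0^2}\,(v/a_0)^{-3/2}
 $$
depends only on the product $v_1v_2$. Since $\iota\xi\cdot\rho\eta=\iota\eta\cdot\rho\xi$, equation \eqref{wave} holds and Lemma \ref{lemFlat} applies.

\smallskip
{\em Minimality.} Suppose that there is a Kronecker extension of corank $r<\gon(C)$. Fix $q\in U^\circ$ satisfying \eqref{gp}. We get a subspace $D\subset T$ of codimension $s$ and a map $N:D\to T$ without eigenvectors. Here $s<\gon(C)$, and therefore $s\le g-2$ because $g\ge4$. We will construct a line bundle of degree $s$ with two independent sections, which is a contradiction.

\smallskip
{\em Step 1.} For $\xi,\eta\in D$ put $w=\xi\cdot N\eta-\eta\cdot N\xi\in H^0(K^4)$. Equation \eqref{gen} for the actions says that the differential $(w-2q\zeta)\,q^{-3/2}$ on $\Sigma_q$ has zero periods over $\Gamma$. It is anti-invariant and has poles only at the ramification points. So its residues and its periods over invariant cycles vanish too, and it equals $dh$ for a meromorphic function $h$.

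At each $p\in Z$ choose a coordinate $z$ with $q=z\,dz^2$, and use it to evaluate differentials at $p$. In the coordinate $t=\sqrt z$ we have $h=-2w(p)/t+O(1)$, and $\chi/\sqrt q=(2\chi(p)+O(t^2))\,dt$ for $\chi\in T$. The residue theorem for $h\chi/\sqrt q$ gives $\sum_p\chi(p)w(p)=0$. Define $\alpha_p,\beta_p\in D^*$ by $\alpha_p(\xi)=\xi(p)$ and $\beta_p(\xi)=(N\xi)(p)$. We have proved that
 \begin{equation}\label{res}
\sum_{p\in Z}\chi(p)\,\alpha_p\wedge\beta_p=0\qquad\text{for all }\chi\in T.
 \end{equation}

\smallskip
{\em Step 2.} We claim that $\alpha_p\wedge\beta_p=0$ for each $p$. We may assume $\alpha_p\ne0$. The common kernel of all the forms $\alpha_{p'}$ lies in $\C q$, so they span a space of dimension at least $3g-4-s\ge g+2$. Choose a set $Z_0\subset Z$ of $g+2$ points, containing $p$, whose forms $\alpha$ are independent.

Let $S\subset Z_0$ be any subset of $g+1$ points containing $p$. Its complement in $Z$ has $3g-5$ points, so some $\chi\in T\setminus\C q$ vanishes on $Z\setminus S$. By \eqref{gp} it has no zeros in $S$. Cartan's lemma applied to \eqref{res} now shows that $\beta_p$ lies in the span of the $\alpha_{p'}$, $p'\in S$. The intersection of these spans over all $S$ is $\C\alpha_p$, which proves the claim.

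\smallskip
{\em Step 3.} By Step 2, for each $p\in Z$ there is a line $L_p\subset\C^2$ containing all the vectors $(\alpha_p(\xi),\beta_p(\xi))$. Let $\E\subset K\oplus K$ be the sheaf of sections whose value at each $p\in Z$ lies in $L_p$. It is locally free of rank two, with $\det\E=K^2(-Z)\simeq\mathcal O$. Hence $\E^*\simeq\E$.

The pairs $(\xi,N\xi)$ with $\xi\in D$, and the pairs $(q,0)$, $(0,q)$, are sections of $\E\otimes K$. Since $q$ is not an eigenvector of $N$, they span a space of dimension $3g-1-s$. By the Riemann--Roch theorem and Serre duality
 $$
h^0(\E)=h^0(\E\otimes K)-(2g-2)\ge g+1-s\ge3 .
 $$
The wedge product of two sections of $\E$ is a constant. If it were nonzero, $\E$ would be trivial and would have $h^0=2$. So all nonzero sections have the same ratio of components, which is a map $\theta:C\to\mathbb{P}^1$.

\smallskip
{\em Step 4.} We find a line bundle $A$ with
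 \begin{equation}\label{A}
e:=\deg A>s,\qquad h^0(K\otimes A^{-1})\ge g+1-s .
 \end{equation}
If $\theta$ is not constant, write $\theta=(b_0:b_1)$ with sections $b_0,b_1$ of $A=\theta^*\mathcal O(1)$ that have no common zeros. Every section of $\E$ has the form $(\tau b_0,\tau b_1)$ with $\tau\in H^0(K\otimes A^{-1})$. Moreover $e\ge\gon(C)>s$, so \eqref{A} holds.

If $\theta$ is a constant line $L$, let $A$ be the bundle of the divisor formed by those $p\in Z$ with $L_p\ne L$. Every section of $\E$ vanishes on this divisor, which gives the second inequality. Suppose that $e\le g$, and let $(a,b)\neq0$ be the coefficients of an equation of $L$. For each $\xi\in D$ the differential $a\xi+bN\xi$ vanishes at $4g-4-e\ge3g-4$ points of $Z$, so it lies in $\C q$ by \eqref{gp}. This is impossible, because $a+bN$ is injective and $\dim D\ge2$. Thus $e>g>s$, and \eqref{A} holds again.

Finally, \eqref{A} and the Riemann--Roch theorem give $h^0(A)\ge e-s+2$. Subtracting any $e-s$ points from $A$ leaves a line bundle of degree $s$ with at least two independent sections.
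\end{proof}

\begin{coro}
For $g\ge4$ the $SL_2$ Hitchin system has no Kronecker extension with one Casimir. It has one with two Casimirs exactly when $C$ is hyperelliptic. \qed
\end{coro}

\begin{rema}
The sum in Step 1 is the Donagi--Markman cubic \cite{DM} of the Hitchin system; its residue formula is known, see \cite{BH}. Compatible brackets given by the sections of a line bundle are also known for Hitchin systems with poles \cite{HH}. In the construction above the original system has no poles, and they appear in $v/a_0$ only off the leaf $c=0$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, {\em Geometry of algebraic curves}, Vol.~I, Springer, 1985.

\bibitem{BH} D. Baraglia, Z. Huang, {\em Special K\"ahler geometry of the Hitchin system and topological recursion}, Adv. Theor. Math. Phys. {\bf 23} (2019).

\bibitem{Bl} M. B\l aszak, {\em Bi-Hamiltonian representation of St\"ackel systems}, Phys. Rev. E {\bf 79} (2009), 056607; arXiv:0904.2070.

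\bibitem{BB} H. Boualem, R. Brouzet, {\em Generically, Arnold--Liouville systems cannot be bi-Hamiltonian}, SIGMA {\bf 17} (2021), 096; arXiv:2105.11123.

\bibitem{Br} R. Brouzet, {\em Syst\`emes bihamiltoniens et compl\`ete int\'egrabilit\'e en dimension 4}, C. R. Acad. Sci. Paris S\'er. I {\bf 311} (1990), 895--898.

\bibitem{BMT} R. Brouzet, P. Molino, F.\,J. Turiel, {\em G\'eom\'etrie des syst\`emes bihamiltoniens}, Indag. Math. {\bf 4} (1993), 269--296.

\bibitem{DM} R. Donagi, E. Markman, {\em Cubics, integrable systems, and Calabi--Yau threefolds}, Israel Math. Conf. Proc. {\bf 9} (1996), 199--221.

\bibitem{F} R.\,L. Fernandes, {\em Completely integrable bi-Hamiltonian systems}, J. Dynam. Differential Equations {\bf 6} (1994), 53--69.

\bibitem{G} F.\,R. Gantmacher, {\em The theory of matrices}, Vol.~2, Chelsea, 1959.

\bibitem{GZ1} I.\,M. Gelfand, I. Zakharevich, {\em Webs, Veronese curves, and bihamiltonian systems}, J. Funct. Anal. {\bf 99} (1991), 150--178.

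\bibitem{GZ2} I.\,M. Gelfand, I. Zakharevich, {\em Webs, Lenard schemes, and the local geometry of bi-Hamiltonian Toda and Lax structures}, Selecta Math. {\bf 6} (2000), 131--183.

\bibitem{HH} J. Harnad, J. Hurtubise, {\em Multi-Hamiltonian structures for $r$-matrix systems}, J. Math. Phys. {\bf 49} (2008), 062903.

\bibitem{H1} N. Hitchin, {\em Stable bundles and integrable systems}, Duke Math. J. {\bf 54} (1987), 91--114.

\bibitem{H2} N. Hitchin, {\em Integrable systems and special K\"ahler metrics}, arXiv:1910.05170.

\bibitem{IMM} A. Ibort, F. Magri, G. Marmo, {\em Bihamiltonian structures and St\"ackel separability}, J. Geom. Phys. {\bf 33} (2000), 210--228.

\bibitem{KP} B. Kruglikov, A. Panasyuk, {\em Veronese webs and nonlinear PDEs}, J. Geom. Phys. {\bf 115} (2017), 45--60.

\bibitem{M} F. Magri, {\em A simple model of the integrable Hamiltonian equation}, J. Math. Phys. {\bf 19} (1978), 1156--1162.

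\bibitem{P} A. Panasyuk, {\em Kronecker webs, Nijenhuis operators, and nonlinear PDEs}, arXiv:1705.03522.

\bibitem{Pe} F. Petalidou, {\em Poisson brackets with prescribed family of functions in involution}, arXiv:1709.04705.

\bibitem{S} E.\,M. Stein, {\em Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
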